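\documentclass{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\bR{\mathbb{R}}
\def\bT{\mathbb{T}}
\def\bH{\mathbb{H}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cU{\mathcal{U}}
\def\e{\varepsilon}

\begin{document}

\title{The Nonlinear Stochastic Wave Equation with Multiplicative Fractional Noise: a pathwise approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We solve the wave equation $u_{tt}=\Delta u+\sigma(u)\dot W$ for a general bounded smooth function $\sigma$. The Gaussian noise is fractional in time, with index $H>1/2$, and its spatial covariance is the Riesz kernel of order $\alpha$. Under the condition $\alpha>d-2H$, we construct global pathwise solutions in every dimension $d$. For $d\le3$, we prove that the solution is unique and that it is the limit of the solutions driven by mollified noise. The condition is the known threshold for the linear Stratonovich equation, and when it fails the second Picard term of the nonlinear equation diverges. The main tool is a decomposition of the stochastic convolution into a H\"older continuous part and a part of finite energy. It holds simultaneously for a whole class of integrands, which may depend on the noise in any way.
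\end{abstract}

{\em MSC 2020 subject classification:} Primary 60H15; secondary 35L71, 60G15, 60G22

{\em Keywords and phrases:} nonlinear stochastic wave equation, fractional Brownian motion, pathwise solution, Wong--Zakai approximation, metric entropy

\section{Introduction}

We study the Cauchy problem
\begin{eqnarray}
\label{wave}
\frac{\partial^2u}{\partial t^2}(t,x)&=&\Delta u(t,x)+\sigma(u(t,x))\dot W(t,x),\quad t>0,\ x\in\bR^d,\\
\nonumber u(0,x)&=&u_0(x),\qquad \frac{\partial u}{\partial t}(0,x)=u_1(x),
\end{eqnarray}
with deterministic data $u_0\in\bH^1_{\rm loc}$ and $u_1\in L^2_{\rm loc}$. Here $\bH^s$ is the usual $L^2$-Sobolev space. The noise is that of Balan \cite{balan12}. It is centered and Gaussian, it is defined for all $t\in\bR$, and formally
$$E[\dot W(t,x)\dot W(s,y)]=H(2H-1)|t-s|^{2H-2}f(x-y),\qquad 1/2<H<1,$$
where $f$ is the Fourier transform of a measure $\mu$. We assume throughout that
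$$\mu(d\xi)\le c\,|\xi|^{-\alpha}d\xi\quad\mbox{for some }0\le\alpha<d.$$
This includes the Riesz kernel $f(x)=c_{\alpha,d}|x|^{-(d-\alpha)}$ and, for $\alpha=0$, the noise which is white in space. The noise has space-time regularity just below $-\kappa_0$, where
$$\kappa_0=\tfrac12\big[(d-\alpha)+(2-2H)\big].$$
Our standing condition is
\begin{equation}
\label{cond}
\alpha>d-2H,\quad\mbox{that is,}\quad\kappa_0<1.
\end{equation}

When the noise is white in time, martingale methods solve (\ref{wave}) for every Lipschitz function $\sigma$ (see \cite{dalang99} for $d\le3$ and \cite{conus-dalang} for $d\ge4$). They are not available for $H>1/2$, as pointed out in \cite{balan12}, and the theory has developed mostly for $\sigma(u)=u$, where the solution is an explicit series. The Skorohod solution was constructed in \cite{balan12} for $\alpha>d-2$ and in \cite{balan-song} for general kernels. The optimal condition for $d\le3$ is in \cite{CDST1}, and the exact growth of the moments for $d=1$ is in \cite{BCW}. For the Stratonovich solution with $d\le3$, X.~Chen \cite{xchen25} proved that (\ref{cond}) is necessary and sufficient for the series to define a square-integrable solution. Its second moment is studied in \cite{lchen26}.

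Much less is known by pathwise methods. Quer-Sardanyons and Tindel \cite{QT} solved the nonlinear equation for $d=1$ by a two-parameter Young integral, which relies on the characteristic coordinates of the line. Chen, Deya, Song and Tindel \cite{CDST2} solved the linear equation when $d=1$, $\kappa_0<1/2$, and when $d=2$, $\kappa_0<1/4$. We know of no earlier pathwise or Stratonovich theory for (\ref{wave}) with a general $\sigma$ and this noise in dimension $d\ge2$.

There are two obstacles. When $\kappa_0$ is close to $1$, the solution has little more than half a derivative, so the product $\sigma(u)\dot W$ has no classical meaning. In addition, the wave operator has no Schauder estimates, so the methods used for singular parabolic equations do not apply directly.

To state our result, write $\zeta=(\tau,\xi)$ for the space-time frequency, $\langle\zeta\rangle=1+|\zeta|$, and
$$m(\zeta)=1+\big||\tau|-|\xi|\big|,\qquad\omega(\zeta)=\langle\zeta\rangle\,m(\zeta),\qquad\|v\|_{X^s}=\|\omega^s\cF v\|_{L^2}.$$
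These are Fourier restriction spaces of the usual type (see \cite{tao}). Let $\cC^{1/2}$ be the space of bounded $\frac12$-H\"older functions of $(t,x)$. We set
$$\|g\|_*=\|g\|_{\cC^{1/2}}+\|g\|_{X^{1/2}},\qquad\|u\|_{\cU}=\inf\{\|g\|_*+\|h\|_{\bH^1};\ u=g+h\},$$
where all norms are taken in space-time.

Let $\dot W_+=1_{\{t>0\}}\dot W$. We will see that, almost surely and for a small $\e>0$, the map $Z\mapsto Z\dot W_+$ extends by continuity from smooth functions to $X^{1/2-\e}_{\rm loc}$ (Corollary \ref{cor-op}). We will also see that $\sigma(u)$ lies in this space when $u\in\cU_{\rm loc}$ (Lemma \ref{lem-comp}). Let $G$ be the fundamental solution of the wave operator, which vanishes for $t<0$, and let $w$ be the free solution on $\bR^{1+d}$ with data $(u_0,u_1)$.

\begin{definition}
{\rm A {\bf solution} of (\ref{wave}) is a real function $u\in\cU_{\rm loc}(\bR^{1+d})$ such that $u=w+G*(\sigma(u)\dot W_+)$.}
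\end{definition}

Let $\rho\in C_0^\infty(\bR^{1+d})$ be a probability density, $\rho_\delta=\delta^{-d-1}\rho(\cdot/\delta)$ for $0<\delta\le1$, and $\dot W_\delta=\rho_\delta*\dot W$. Denote by $u_\delta$ the finite-energy solution of (\ref{wave}) with $\dot W_\delta$ in place of $\dot W$, extended by $w$ for $t<0$. We write $C_b^k$ for the functions which are bounded together with their first $k$ derivatives.

\begin{theorem}
\label{main}
Assume (\ref{cond}). Let $\varphi\in C_0^\infty(\bR^{1+d})$ and $p\ge1$ be arbitrary.

(a) Let $d\ge1$ and $\sigma\in C_b^2$. With probability one, (\ref{wave}) has a solution, defined for all times. Moreover, $\sup_\delta E\|\varphi u_\delta\|_{\cU}^p<\infty$.

(b) Let $d\le3$ and $\sigma\in C_b^3$. With probability one, the solution $u$ is unique. It satisfies $E\|\varphi u\|_\cU^p<\infty$, and for every mollifier $\rho$,
$$\lim_{\delta\to0}E\sup_t\big\|\big(\varphi(u_\delta-u)\big)(t,\cdot)\big\|_{\bH^{1/2}(\bR^d)}^p=0.$$
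\end{theorem}

Thus the nonlinear equation is globally well posed in the physical dimensions, in the whole range in which the linear Stratonovich equation can be solved. No renormalization is needed. Section \ref{sec-sharp} shows that the threshold (\ref{cond}) also appears in the nonlinear equation.

The proof rests on the following estimate (Proposition \ref{prop-key}). There is a random constant $\Lambda$ such that, locally and {\em simultaneously for all} $Z$,
$$G*(Z\,1_{\{t>0\}}\dot W_\delta)=g+h,\quad\|g\|_*\le C\|Z\|_\infty,\quad\|h\|_{\bH^1}\le\Lambda\big(\|Z\|_\infty+\|Z\|_{X^{1/2-\e}}\big).$$
The function $g$ has the regularity that one would find if $Z$ were independent of the noise. The function $h$ accounts for the dependence. It is smoother because the functions in $X^{1/2-\e}$ are concentrated near the light cone in frequency, and so have too little metric entropy to be strongly correlated with the noise. Since $\sigma$ is bounded, the norm of $g$ does not depend on the solution, and this is why the bounds are global in time.

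Several ingredients come from elsewhere. Chaining combined with the dual Sudakov inequality was applied to random Schr\"odinger operators by Bourgain \cite{bourgain}. Random matrix bounds in Fourier restriction spaces are a standard tool for dispersive equations \cite{DNY}, and have been used for wave equations in which the noise enters linearly \cite{CLO}. Lemma \ref{lem-comp} is a form of Bony's paralinearization \cite{bony}.

Three questions remain open here.

1. We do not prove uniqueness for $d\ge4$. The restriction $d\le3$ comes only from the Strichartz inequality (\ref{strichartz}).

2. We do not treat unbounded nonlinear functions $\sigma$.

3. For $d-2H-1<\alpha\le d-2H$ and $d\le3$, the linear Skorohod equation is solvable \cite{CDST1}. We do not know whether a renormalized nonlinear equation is solvable in this range.

\section{Preliminary Results}

From now on we assume (\ref{cond}), except in Section \ref{sec-sharp}. We fix $a\in[d-\alpha,d]$ and $b\in[2-2H,1]$ with $1<a+b<2$, and we define $\kappa$, $\e$ and $\varrho$ by
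$$\kappa=\frac{a+b}2=1-8\e,\qquad\varrho(\zeta)=\langle\tau\rangle^{b-1}\langle\xi\rangle^{a-d}.$$
The letters $N,M,L$, with or without indices, denote numbers in $\{1,2,4,\ldots\}$. The constants $C,c$ are deterministic and do not depend on $\delta$.

\subsection{Localization}
\label{sec-loc}

Fix an integer $R\ge1$ and consider the backward cone $\cD=\{(t,x);\ t>-1,\ |x|<R-t\}$. Choose $\chi,\chi'\in C_0^\infty(\bR^{1+d})$ with $\chi=1$ on $\cD$ and $\chi'=1$ near ${\rm supp}\,\chi$. Put
$$\Xi_0=\chi\dot W_+,\qquad\Xi_\delta=\chi1_{\{t>0\}}\dot W_\delta.$$
Let $T$ be such that ${\rm supp}\,\chi\subset(-T,T)\times\bR^d$. Let $K=\psi(t)G$, where $\psi\in C_0^\infty(\bR)$ equals $1$ on $[-2T,2T]$. For $\delta>0$, consider the equation
\begin{equation}
\label{local}
\tilde u_\delta=\chi'w+K*(\sigma(\tilde u_\delta)\Xi_\delta).
\end{equation}
On the support of $\chi$, this is the wave equation with the bounded coefficient $\Xi_\delta$. It therefore has a unique solution $\tilde u_\delta\in\bH^1$, and $\tilde u_\delta=u_\delta$ in $\cD$ by finite speed of propagation.

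All the terms of (\ref{local}) are supported in a fixed compact set. We enclose this set in a large cube, identify the cube with a torus $\bT$ of dimension $1+d$, and work on $\bT$. The frequency $\zeta$ then runs over a lattice, and $\hat v(\zeta)$ denotes a Fourier coefficient. The {\em spectrum} of $v$ is the support of $\hat v$. A trigonometric polynomial has {\em degree} at most $r$ if its spectrum lies in $\{|\zeta|\le r\}$.

Since $\omega(\zeta)$ is comparable to $1+|\zeta|+|\tau^2-|\xi|^2|$, we have
\begin{equation}
\label{submult}
\omega(\zeta+\zeta')\le C\omega(\zeta)\omega(\zeta').
\end{equation}
Consequently, multiplication by a smooth function is bounded on each $X^s$, and the periodic and Euclidean norms are equivalent for the functions we consider. Note also that $\bH^1\subset X^{1/2}\subset\bH^{1/2}$, and that $X^s$ embeds in $C_t(\bH_x^{1/2})$ for $s>1/2$.

For $\lambda\ge1$ let $K_\lambda=e^{-\lambda t}K$. The Fourier transform of $e^{-\lambda t}G$ is $((\lambda+i\tau)^2+|\xi|^2)^{-1}$, and its modulus is at most $C\min(\omega^{-1},\lambda^{-2})$. By (\ref{submult}), this bound is preserved when $e^{-\lambda t}G$ is multiplied by $\psi$ or by $e^t\psi$. Hence
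\begin{equation}
\label{kernel}
|\hat K|\le C\omega^{-1},\qquad|\hat K_\lambda|\le C\min(\omega^{-1},\lambda^{-2}).
\end{equation}

We will also use the inequality
\begin{equation}
\label{strichartz}
\|v\|_4\le C_s\|v\|_{X^s},\qquad s>1/2,\quad d\le3.
\end{equation}
For $d=3$, it follows from Strichartz's estimate $\|e^{\pm it\sqrt{-\Delta}}\phi\|_{L^4(\bR^4)}\le C\|\phi\|_{\dot\bH^{1/2}}$ \cite{strichartz} and the transference principle \cite[Section 2.6]{tao}. For $d\le2$, regard a periodic function as a function of three space variables.

The next lemma contains all that we need to know about the covariance.

\begin{lemma}
\label{lem-cov}
For every $\delta\in[0,1]$, the real centered Gaussian distribution $\Xi=\Xi_\delta$ satisfies
\begin{equation}
\label{N}
E|(\Xi,\phi)|^2\le C\sum_\zeta\varrho(\zeta)|\hat\phi(\zeta)|^2,\qquad\phi\in C^\infty(\bT).
\end{equation}
Moreover, $E|(\Xi_\delta-\Xi_0,\phi)|^2\to0$ as $\delta\to0$.
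\end{lemma}

\noindent{\bf Proof:} Since $|\cF\rho|\le1$, the left-hand side of (\ref{N}) is at most
$$C\int_{\bR^{1+d}}|\cF(1_{\{t>0\}}\chi\phi)(\zeta)|^2|\tau|^{1-2H}|\xi|^{-\alpha}d\zeta.$$
Multiplication by $1_{\{t>0\}}$ is bounded on $\dot\bH^s(\bR)$ for $|s|<1/2$, so the indicator may be removed. By the Cauchy--Schwarz inequality,
$$|\cF(\chi\phi)(\zeta)|^2\le C\sum_{\zeta'}|\cF\chi(\zeta-\zeta')||\hat\phi(\zeta')|^2.$$
The weight $|\tau|^{1-2H}|\xi|^{-\alpha}$ is locally integrable, and its convolution with $|\cF\chi|$ is at most $C\langle\tau\rangle^{1-2H}\langle\xi\rangle^{-\alpha}\le C\varrho$. This gives (\ref{N}). The last statement follows by dominated convergence. $\Box$

\subsection{Composition with a smooth function}

Let $P_{\le N}$ be the Fourier multiplier with symbol $\phi_0(\zeta/N)$. Here $\phi_0$ is smooth and radial, with values in $[0,1]$, equal to $1$ for $|\zeta|\le1$ and to $0$ for $|\zeta|\ge2$. We set $P_{\le r}=0$ for $r<1$, and write $v_{\le N}=P_{\le N}v$ and $v_N=v_{\le N}-v_{\le N/2}$. For $M\le N$, let $\Pi_{N,M}$ be the orthogonal projection on the frequencies in
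$$\Omega_{N,M}=\{\zeta;\ N\le\langle\zeta\rangle<2N,\ M\le m(\zeta)<2M\}.$$
These sets partition the lattice, and $\#\Omega_{N,M}\le CN^dM$. The function $m$ is even and $\sqrt2$-Lipschitz.

\begin{lemma}
\label{lem-comp}
Let $F\in C_b^2(\bR^k)$ and let $u=g+h$ take values in $\bR^k$. Put $B=(1+\|g\|_*)^2(1+\|h\|_{\bH^1})$. Then
$$\|F(u)\|_{X^{1/2-\e}}\le CB^{1-\e},\qquad\|(F(u))_N\|_4\le CBN^{-1/2}.$$
\end{lemma}

\noindent{\bf Proof:} Write $D_qv=v(\cdot-q)-v$ for $q\in\bR^{1+d}$. Then $\|D_qg\|_\infty\le|q|^{1/2}\|g\|_*$ and $\|D_qh\|_2\le C|q|\|h\|_{\bH^1}$. For $N\ge2$, we have $v_N=\int k_N(q)D_qv\,dq$, where $\int|k_N(q)||q|^rdq\le C_rN^{-r}$ for $r\ge0$. The case $N=1$ is trivial since $F$ is bounded.

The second inequality follows from
$$|D_qF(u)|\le C\big(|D_qg|+\min(1,|D_qh|)\big),\qquad\|\min(1,|D_qh|)\|_4\le\|D_qh\|_2^{1/2}.$$

For the first one, let $A=\nabla F(u)$. Taylor's formula gives
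$$|D_qF(u)-A\cdot D_qg|\le C(|D_qg|^2+|D_qh|),$$
and so $\|(F(u))_N-A\cdot g_N\|_2\le CB/N$. Let $Q_M$ be the projection on $\{m\ge M\}$. For $M\ge8$, multiplication by $A_{\le M/8}$ changes $m$ by less than $M/2$. Hence
$$\|Q_M(A\cdot g_N)\|_2\le\|A-A_{\le M/8}\|_2\|g_N\|_\infty+C\|Q_{M/2}g_N\|_2\le CB(NM)^{-1/2}.$$
We used here that $\|A-A_{\le M/8}\|_2\le C(\|g\|_*+\|h\|_{\bH^1})M^{-1/2}$. For $M<8$ the final bound is obvious. Since $F$ is bounded, we conclude that
$$\|\Pi_{N,M}F(u)\|_2\le C\min\big(1,B(NM)^{-1/2}\big)\le CB^{1-\e}(NM)^{-(1-\e)/2}.$$
It remains to multiply by $(NM)^{1/2-\e}$ and to sum over $N$ and $M$. $\Box$

\subsection{Gaussian inequalities}

We recall four standard facts.

\medskip
\noindent(G1) If $Y$ is a centered Gaussian trigonometric polynomial of degree at most $N$ and $E|Y(q)|^2\le v^2$ for all $q$, then $P(\|Y\|_\infty>xv)\le CN^{d+1}e^{-x^2/C}$. Indeed, by Bernstein's inequality, $\|Y\|_\infty$ is at most twice the maximum of $|Y|$ over a grid of $CN^{d+1}$ points.

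\medskip
\noindent(G2) (\cite[Theorem 4.1.1]{tropp}) Let $S=\sum_j\gamma_jS_j$, where the $S_j$ are fixed complex $n_1\times n_2$ matrices and the $\gamma_j$ are independent standard normal variables. If $v^2\ge\max(\|ES^*S\|,\|ESS^*\|)$, then $P(\|S\|>xv)\le(n_1+n_2)e^{-x^2/2}$.

\medskip
\noindent(G3) (Gaussian isoperimetry \cite{borell}) Let $Y$ be a centered Gaussian vector in a Euclidean space with unit ball $B_2$, whose covariance is at most $v^2I$. If $P(Y\in A)\ge1/2$, then $P(Y\notin A+xvB_2)\le e^{-x^2/2}$ for $x>0$.

\medskip
\noindent(G4) (Dual Sudakov inequality \cite{PT}, \cite[Section 3.3]{LT}) Let $\|\cdot\|$ be any norm on a Euclidean space, and let $Y$ be the standard Gaussian vector of this space. The Euclidean unit ball can be covered by $\exp(Cr^{-2}(E\|Y\|)^2)$ balls of radius $r$ for $\|\cdot\|$, with $C$ universal.

\section{Multiplication by the Noise}
\label{sec-mult}

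In this section $\Xi=\Xi_\delta$ for some $\delta\in[0,1]$. We denote by $\Lambda=\Lambda_\delta\ge1$ a random variable such that $P(\Lambda>\lambda)\le Ce^{-\lambda/C}$. It is enlarged finitely many times below. In particular, its moments are bounded uniformly in $\delta$.

\subsection{Estimates in $L^2$}

\begin{lemma}
\label{lem-count}
For every $\zeta_0$, we have $\sum_{\zeta\in\Omega_{N,M}}\varrho(\zeta+\zeta_0)\le CN^{2\kappa-1}M$.
\end{lemma}

\noindent{\bf Proof:} We compare the sum with an integral and write $\tau=\pm|\xi|+s$ with $|s|\le CM$. It then suffices to prove that, for all $\xi_0\in\bR^d$ and $r_0\in\bR$,
$$I:=\int_{|\xi|\le CN}\langle\xi+\xi_0\rangle^{a-d}\langle|\xi|-r_0\rangle^{b-1}d\xi\le CN^{a+b-1}.$$
A ball of radius $L$ meets each sphere $\{|\xi|=r\}$ in a set of area at most $CL^{d-1}$, and it meets it only for $r$ in an interval of length $2L$. The integral of $\langle|\xi|-r_0\rangle^{b-1}$ over such a ball is therefore at most $CL^{d-1+b}$. We split the domain of $I$ into the regions $L\le\langle\xi+\xi_0\rangle<2L$ with $L\le N$, and the remainder, on which $\langle\xi+\xi_0\rangle^{a-d}\le N^{a-d}$. This gives $I\le C\sum_{L\le N}L^{a+b-1}$, and $a+b>1$. $\Box$

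\begin{lemma}
\label{lem-block}
Let $\Theta$ be a real centered Gaussian distribution satisfying (\ref{N}), viewed as a multiplication operator. For $x>0$,
$$\|\Pi_{N,M}\Theta\Pi_{L,M'}\|_{L^2\to L^2}\le x\big(N^{\kappa-1/2}M^{1/2}+L^{\kappa-1/2}M'^{1/2}\big)$$
outside an event of probability at most $C(N+L)^{d+1}e^{-x^2/C}$.
\end{lemma}

\noindent{\bf Proof:} Let $S=\Pi_{N,M}\Theta\Pi_{L,M'}$ and $Z=\Pi_{L,M'}Z$. By (\ref{N}) and Lemma \ref{lem-count},
$$E\|SZ\|_2^2\le C\sum_{\zeta'}|\hat Z(\zeta')|^2\sum_{\zeta\in\Omega_{N,M}}\varrho(\zeta-\zeta')\le CN^{2\kappa-1}M\|Z\|_2^2.$$
This bounds $\|ES^*S\|$. The adjoint $S^*$ has the same form, with the two blocks interchanged. Apply (G2). $\Box$

\begin{corollary}
\label{cor-op}
Almost surely, multiplication by $\Xi_\delta$ extends to a bounded operator from $X^{1/2-\e}$ to $X^{-1/2+\e}$. Its norm $\|\Xi_\delta\|_{\rm op}$ is at most $C\Lambda_\delta$, and $E\|\Xi_\delta-\Xi_0\|_{\rm op}\to0$ as $\delta\to0$.
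\end{corollary}

\noindent{\bf Proof:} We take $x=\lambda(NL)^\e$ in Lemma \ref{lem-block} and use a union bound. The contribution of one block to $\|\Xi_\delta\|_{\rm op}$ is then at most
$$C\Lambda(NL)^\e(NMLM')^{-1/2+\e}\big(N^{\kappa-1/2}M^{1/2}+L^{\kappa-1/2}M'^{1/2}\big)\le C\Lambda(NL)^{-\e}.$$
This is summable over $M\le N$ and $M'\le L$. Each block of $\Xi_\delta-\Xi_0$ is a finite matrix, which tends to zero in mean by Lemma \ref{lem-cov}. The last assertion follows by dominated convergence. $\Box$

\medskip

The extension is a local operation, by the density of smooth functions. Letting $R$ vary, we obtain the product $Z\dot W_+$ announced in the introduction. For $\delta>0$, the extension is the ordinary product.

\subsection{An entropy estimate}

We split the frequency block $N\le\langle\zeta\rangle<2N$ of the noise into two parts. The part $\Xi_N^c$ carries the frequencies close to the cone, where $m(\zeta)\le N/8$. The elliptic part $\Xi_N^e$ carries the others. We also set
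$$\Theta_N=\sum_{L<N/64}\Xi_L^c+\sum_{L<64N}\Xi_L^e.$$
All of these are real and satisfy (\ref{N}). By Lemma \ref{lem-count}, their pointwise variances are at most $CN^{2\kappa}$. Hence (G1), Lemma \ref{lem-block} and a union bound give
\begin{eqnarray}
\label{sup}
\|\Xi_N^c\|_\infty+\|\Xi_N^e\|_\infty+\|\Theta_N\|_\infty&\le&C\Lambda N^{\kappa+\e},\\
\label{theta}
\|\Pi_{N_1,M_1}\Theta_N\Pi_{N_2,M_2}\|_{L^2\to L^2}&\le&C\Lambda N^{\kappa-1/2+\e}(M_1M_2)^{1/2},
\end{eqnarray}
for all $N$ and all $N_1,N_2\le256N$.

For a trigonometric polynomial $V$, define
$$[V]=\max_{L,M}\Big\{(LM)^{-1/2}\|\Pi_{L,M}V\|_\infty+(LM)^{1/2}\|K*\Pi_{L,M}V\|_\infty\Big\}.$$
The next lemma is the heart of the proof.

\begin{lemma}
\label{lem-entropy}
Almost surely, the following holds for all $N$ and all $\theta\ge1$. Let $Z$ be a real trigonometric polynomial of degree at most $128N$ such that $\|Z\|_\infty\le1$ and $\|Z\|_{X^{1/2-\e}}\le\theta$. Then $Z\Xi_N^c=V'+V''$, where $V'$ and $V''$ have degree at most $130N$ and
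$$[V']\le CN^{-7\e},\qquad\|V''\|_2\le C\Lambda\theta N^{-5\e}.$$
\end{lemma}

\noindent{\bf Proof:} We may assume that $\theta$ is dyadic. Let $\cK$ be the class of the functions $Z$ in the statement.

{\em Step 1: a fixed function.} On the spectrum of $\Xi_N^c$, both $|\tau|$ and $|\xi|$ are comparable to $N$, so that $\varrho\le CN^{2\kappa-d-1}$. Let $Y$ be a deterministic real polynomial of degree at most $128N$ with $\|Y\|_\infty\le1$. By (\ref{N}), the Gaussian vector $V=Y\Xi_N^c$ has covariance at most $v^2I$ in $L^2$, where
$$v=CN^{\kappa-(d+1)/2}.$$
Only blocks with $L\le CN$ meet its spectrum. For these blocks and for every $q\in\bT$,
$$E|\Pi_{L,M}V(q)|^2\le Cv^2L^dM\le CN^{2\kappa-2}LM.$$
In the same way, (\ref{kernel}) gives $E|K*\Pi_{L,M}V(q)|^2\le CN^{2\kappa-2}(LM)^{-1}$. By (G1), we have $[V]\le CN^{\kappa-1+\e}=CN^{-7\e}$ with probability at least $1/2$. We now apply (G3) in the space of real polynomials of degree at most $130N$. Outside an event of probability $e^{-x^2/2}$,
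\begin{equation}
\label{fixed}
Y\Xi_N^c=V'+V'',\qquad[V']\le CN^{-7\e},\qquad\|V''\|_2\le xv.
\end{equation}

{\em Step 2: the entropy of $\cK$.} Give the real polynomials of degree at most $128N$ the Euclidean norm of $X^{1/2-\e}$. The standard Gaussian vector of this space has pointwise variance at most
$$C\sum_{|\zeta|\le128N}\omega(\zeta)^{-1+2\e}\le C\sum_{M\le L\le CN}L^dM(LM)^{-1+2\e}\le CN^{d-1+4\e}.$$
By (G1), the square of its expected supremum is at most $CN^{d-1+5\e}$. For $k\ge1$, let $\cK_k$ be a maximal subset of $\cK$ which is $2^{-k}$-separated in the supremum norm, and let $\cK_0=\{0\}$. By (G4),
$$\log\#\cK_k\le J_k:=C4^k\theta^2N^{d-1+5\e},$$
where we take $C\ge1$.

{\em Step 3: chaining.} Let $\lambda\ge1$. Consider the pairs $(Z',Z'')\in\cK_k\times\cK_{k-1}$ such that $\|Z'-Z''\|_\infty\le3\cdot2^{-k}$. There are at most $e^{2J_k}$ of them. For each pair, apply (\ref{fixed}) with $Y=2^k(Z'-Z'')/3$ and $x=3\lambda J_k^{1/2}$. The probability that one of these applications fails, for some $k$, $\theta$ or $N$, is at most
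$$\sum_{k,\theta,N}e^{-2\lambda^2J_k}\le Ce^{-\lambda^2}.$$
We may therefore assume that they all hold with $\lambda=\Lambda$.

Now let $Z\in\cK$. Choose $Z^k\in\cK_k$ with $\|Z-Z^k\|_\infty\le2^{-k}$, and let $n=\log_2N$. Then
$$Z\Xi_N^c=\sum_{k=1}^n(Z^k-Z^{k-1})\Xi_N^c+(Z-Z^n)\Xi_N^c.$$
The $k$-th term of the sum splits into a part with $[\,\cdot\,]\le C2^{-k}N^{-7\e}$ and a part with $L^2$ norm at most
$$C2^{-k}\Lambda J_k^{1/2}v\le C\Lambda\theta N^{\kappa-1+5\e/2}=C\Lambda\theta N^{-11\e/2}.$$
By (\ref{sup}), the last term has $L^2$ norm at most $C\Lambda N^{-7\e}$. Summation over $k\le n$ completes the proof. $\Box$

\subsection{The stochastic convolution}

Let $\delta>0$. Let $Z$ be a real function such that
\begin{equation}
\label{classZ}
\|Z\|_\infty\le1,\qquad\|Z\|_{X^{1/2-\e}}\le\theta,\qquad\mbox{where }\theta\ge1.
\end{equation}
Both $Z$ and $\Xi_\delta$ belong to $\bH^{1/4}$, so their dyadic expansions converge absolutely in $L^2$. We can therefore multiply these expansions and rearrange the terms in $L^1$:
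\begin{equation}
\label{decomp}
Z\Xi_\delta=\sum_NV^N,\qquad V^N=Z_{\le64N}\Xi_N^c+Z_{\le N/64}\Xi_N^e+Z_N\Theta_N.
\end{equation}
Up to a constant factor, $Z_{\le64N}$ satisfies the hypotheses of Lemma \ref{lem-entropy}. We write $V'_N+V''_N$ for the resulting decomposition of the first term of $V^N$. The second term satisfies
\begin{equation}
\label{elliptic}
\|Z_{\le N/64}\Xi_N^e\|_\infty\le C\Lambda N^{\kappa+\e},\quad\mbox{and $m\ge N/16$ on its spectrum.}
\end{equation}

\begin{proposition}
\label{prop-key}
Let $\delta>0$. Almost surely, for every $Z$ and $\theta$ satisfying (\ref{classZ}),
$$K*(Z\Xi_\delta)=g+h,\qquad\|g\|_*\le C,\qquad\|h\|_{\bH^1}\le C\Lambda_\delta\theta.$$
\end{proposition}

\noindent{\bf Proof:} We take $g=\sum_NK*V_N'$. By the definition of $[\,\cdot\,]$ and Bernstein's inequality, $\|K*\Pi_{L,M}V_N'\|_*\le CN^{-7\e}$. For each $N$, at most $C\log^2(2N)$ of these blocks are nonzero. Hence $\|g\|_*\le C$.

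The other terms form $h$. By (\ref{kernel}), convolution with $K$ maps the part of $L^2$ with spectrum in $\{m\ge M\}$ into $\bH^1$, with norm at most $C/M$. Together with Lemma \ref{lem-entropy} and (\ref{elliptic}), this gives
$$\|K*V_N''\|_{\bH^1}\le C\Lambda\theta N^{-5\e},\qquad\|K*(Z_{\le N/64}\Xi_N^e)\|_{\bH^1}\le C\Lambda N^{-7\e}.$$
The product $Z_N\Theta_N$ has degree at most $130N$. The function $Z_N$ meets only the blocks $\Omega_{N_2,M_2}$ with $N_2$ comparable to $N$. By (\ref{theta}),
\begin{eqnarray*}
\|\Pi_{N_1,M_1}(Z_N\Theta_N)\|_2&\le&C\Lambda\theta\sum_{M_2\le CN}N^{\kappa-1/2+\e}(M_1M_2)^{1/2}(NM_2)^{-1/2+\e}\\
&\le&C\Lambda\theta N^{-5\e}M_1^{1/2}.
\end{eqnarray*}
Therefore $\|K*(Z_N\Theta_N)\|_{\bH^1}\le C\Lambda\theta N^{-5\e}\log(2N)$. All these bounds are summable in $N$. $\Box$

\section{Existence of the Solution}
\label{sec-exist}

In this section $d$ is arbitrary and $\sigma\in C_b^2$.

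\begin{proposition}
\label{prop-apriori}
For every $\delta>0$, almost surely,
$$\|\tilde u_\delta\|_\cU+\|\sigma(\tilde u_\delta)\|_{X^{1/2-\e}}\le C\Lambda_\delta^{1+1/\e}.$$
\end{proposition}

\noindent{\bf Proof:} Since $\tilde u_\delta\in\bH^1$, the number $\theta=1+\|\sigma(\tilde u_\delta)\|_{X^{1/2-\e}}$ is finite. We apply Proposition \ref{prop-key} to a constant multiple of $\sigma(\tilde u_\delta)$, and we include $\chi'w$ in $h$. By (\ref{local}),
$$\tilde u_\delta=g+h,\qquad\|g\|_*\le C,\qquad\|h\|_{\bH^1}\le C\Lambda_\delta\theta.$$
Lemma \ref{lem-comp} now gives $\theta\le C(\Lambda_\delta\theta)^{1-\e}$. Hence $\theta\le C\Lambda_\delta^{1/\e}$, and the result follows. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}(a):} We have $u_\delta=\tilde u_\delta$ in $\cD$, and $u_\delta=w$ for $t<0$. The moment bound thus follows from Proposition \ref{prop-apriori}, with $R$ large.

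By Corollary \ref{cor-op} and a diagonal argument, there is a deterministic sequence $\delta_k\to0$ along which $\|\Xi_{\delta_k}-\Xi_0\|_{\rm op}\to0$ almost surely, for every $R$. We write $\Lambda_\delta^R$ to show the dependence on $R$, and choose $c_R>0$ such that $\sum_Rc_R\sup_\delta E\Lambda_\delta^R<\infty$. By Fatou's lemma, $\liminf_k\sum_Rc_R\Lambda_{\delta_k}^R<\infty$ almost surely. So for almost every realization of the noise, there is a subsequence along which
\begin{equation}
\label{subseq}
\sup_\delta\Lambda_\delta^R<\infty\quad\mbox{and}\quad\|\Xi_\delta-\Xi_0\|_{\rm op}\to0,\qquad\mbox{for every }R.
\end{equation}

Fix such a realization. Along the subsequence, $\tilde u_\delta$ is bounded in $\cU$. By the Arzel\`a--Ascoli and Rellich theorems, the balls of $\cU$ are compact in $L^2(\bT)$. After a further extraction, $\tilde u_\delta$ converges in $L^2$ to some $\tilde u\in\cU$, for every $R$. Then $\sigma(\tilde u_\delta)\to\sigma(\tilde u)$ in $L^2$. The convergence also holds weakly in $X^{1/2-\e}$, where the sequence is bounded. Consequently
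$$\sigma(\tilde u_\delta)\Xi_\delta=\sigma(\tilde u_\delta)\Xi_0+\sigma(\tilde u_\delta)(\Xi_\delta-\Xi_0)\to\sigma(\tilde u)\Xi_0$$
weakly in $X^{-1/2+\e}$, and $\tilde u=\chi'w+K*(\sigma(\tilde u)\Xi_0)$.

It follows that $u_\delta$ converges in $L^2_{\rm loc}$ to a function $u\in\cU_{\rm loc}$, which equals $\tilde u$ in each $\cD$. The product is local and $G$ is supported in the forward cone. Hence $u=w+G*(\sigma(u)\dot W_+)$ in every $\cD$, and $u$ is a solution. $\Box$

\section{Uniqueness and Convergence of the Approximations}

We now assume that $d\le3$ and $\sigma\in C_b^3$, and we set $s=1/2-\e/8$. The difference of two solutions solves a linear equation with a potential of the form $Z\Xi_\delta$. We first show that such a potential defines a bounded bilinear form on $X^s$.

\begin{proposition}
\label{prop-form}
Let $\delta>0$. Almost surely, the following holds for every $Z$ and $\theta$ which satisfy (\ref{classZ}) and $\|Z_N\|_4\le\theta N^{-1/2}$ for all $N$:
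$$\Big|\int_\bT Z\Xi_\delta\,yz\Big|\le C\Lambda_\delta\theta\|y\|_{X^s}\|z\|_{X^s},\qquad y,z\in X^s.$$
\end{proposition}

\noindent{\bf Proof:} We may assume that $y$ and $z$ are trigonometric polynomials. Let $r=s/(1-\e/2)$, so that $r>1/2$. Denote by $\|V\|_{(r)}$ the norm of the form $(y,z)\mapsto\int Vyz$ on $X^r\times X^r$.

{\em Step 1.} We have the three bounds
\begin{eqnarray}
\label{f1}\|V\|_{(r)}&\le&C\|V\|_2,\\
\label{f2}\|V\|_{(r)}&\le&C\ell^{-1/2}\|V\|_\infty\quad\mbox{if $\omega\ge\ell$ on the spectrum of $V$},\\
\label{f3}\|V\|_{(r)}&\le&C\ell^{-1/2}\|V\|_4\quad\ \mbox{if $|\zeta|\ge\ell$ on the spectrum of $V$}.
\end{eqnarray}
The first follows from (\ref{strichartz}). For (\ref{f2}), decompose $y$ and $z$ into the dyadic shells $L_1\le\omega<2L_1$ and $L_2\le\omega<2L_2$. By (\ref{submult}), only the shells with $L_1L_2\ge c\ell$ contribute, and the sum of $(L_1L_2)^{-r}$ over these is at most $C\ell^{-1/2}$. For (\ref{f3}), split $y$ and $z$ at the frequency $|\zeta|=\ell/4$. The product of the two low parts does not contribute. In each other term we estimate a high part in $L^2$, which gains $\ell^{-1/2}$, and the other factor in $L^4$ by (\ref{strichartz}).

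{\em Step 2.} We claim that the terms of (\ref{decomp}) satisfy
\begin{equation}
\label{formN}
\|V^N\|_{(r)}\le C\Lambda\theta N^{-\e}.
\end{equation}
By (\ref{sup}), we have $\|V^N\|_\infty\le C\Lambda N$. So we may assume that $N\ge2^{10}$.

Applying (\ref{f2}) to each block, we get $\|V_N'\|_{(r)}\le C\log^2(2N)[V_N']\le CN^{-6\e}$. By (\ref{f1}), $\|V_N''\|_{(r)}\le C\Lambda\theta N^{-5\e}$. By (\ref{elliptic}) and (\ref{f2}) with $\ell=(N/16)^2$, we have $\|Z_{\le N/64}\Xi_N^e\|_{(r)}\le C\Lambda N^{-7\e}$.

It remains to treat $Z_N\Theta_N$. Let $P=P_{\le N/2^{10}}$. By (\ref{f3}) and (\ref{sup}),
$$\|(1-P)(Z_N\Theta_N)\|_{(r)}\le CN^{-1/2}\|Z_N\|_4\|\Theta_N\|_\infty\le C\Lambda\theta N^{-7\e}.$$
Suppose that a frequency $\zeta$ of $Z_N$ and a frequency $\zeta'$ of $\Theta_N$ contribute to $P(Z_N\Theta_N)$. Then $|\zeta|\ge N/2$ and $|\zeta+\zeta'|\le N/512$, so $|\zeta'|\ge N/4$. By the definition of $\Theta_N$, the frequency $\zeta'$ belongs to an elliptic part $\Xi_L^e$ with $L>N/8$. Hence $m(\zeta')>N/64$, and $m(\zeta)\ge N/128$. Only the projection of $Z_N$ on $\{m\ge N/128\}$ contributes, and its $L^2$ norm is at most $C\theta N^{-1+2\e}$. By (\ref{f1}) and (\ref{sup}),
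$$\|P(Z_N\Theta_N)\|_{(r)}\le C\Lambda\theta N^{\kappa-1+3\e}=C\Lambda\theta N^{-5\e}.$$
This proves (\ref{formN}).

{\em Step 3.} We interpolate between (\ref{formN}) and the bound $\|V^N\|_{(0)}\le C\Lambda N$. Since $s=(1-\e/2)r$,
$$\|V^N\|_{(s)}\le C\Lambda\theta N^{\e/2-\e(1-\e/2)}\le C\Lambda\theta N^{-\e/4}.$$
Summation over $N$ concludes the proof. $\Box$

\begin{lemma}
\label{lem-linear}
Let $V$ be a bounded function with $\|V\|_{(s)}\le B$, and let $\beta\in X^{-s}$. Assume that both are supported in ${\rm supp}\,\chi$. Then the equation $y=K*(Vy+\beta)$ has a solution such that $\|y\|_{X^{1-s}}\le C(B)\|\beta\|_{X^{-s}}$, where $C(B)$ is nondecreasing in $B$.
\end{lemma}

\noindent{\bf Proof:} By (\ref{kernel}), convolution with $K_\lambda$ maps $X^{-s}$ into $X^s$ with norm at most $C\lambda^{-2(1-2s)}$. Choose $\lambda$ so that this is at most $1/(2B)$. A Neumann series then solves
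$$y_\lambda=K_\lambda*(Vy_\lambda+e^{-\lambda t}\beta)$$
in $X^s$. Both $\beta$ and $y_\lambda$ are supported inside the cube which defines $\bT$, so the exponential weights act on them as smooth multipliers. The function $y=e^{\lambda t}y_\lambda$ solves the required equation, and $\|y\|_{X^s}\le C(B)\|\beta\|_{X^{-s}}$. Finally, (\ref{kernel}) gives $\|y\|_{X^{1-s}}\le C\|Vy+\beta\|_{X^{-s}}$. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}(b):} {\em Step 1: a stability estimate.} Let $\delta>0$ and $\delta'\in[0,1]$. Let $v\in\cU$ be any real function which satisfies $v=w+K*(\sigma(v)\Xi_{\delta'})$ in $\cD$. Put
$$Z=\int_0^1\sigma'\big(v+\vartheta(\tilde u_\delta-v)\big)d\vartheta,\qquad\beta=\sigma(v)(\Xi_\delta-\Xi_{\delta'}).$$
Then $Z$ is a $C_b^2$ function of the pair $(\tilde u_\delta,v)$. By Lemma \ref{lem-comp} and Propositions \ref{prop-apriori} and \ref{prop-form}, the norm $\|Z\Xi_\delta\|_{(s)}$ is bounded in terms of $\Lambda_\delta$ and $\|v\|_\cU$. By Lemma \ref{lem-comp},
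$$\|\beta\|_{X^{-s}}\le C(1+\|v\|_\cU)^3\|\Xi_\delta-\Xi_{\delta'}\|_{\rm op}.$$
Let $y$ be given by Lemma \ref{lem-linear} with $V=Z\Xi_\delta$. In $\cD$, the function $\tilde u_\delta-v$ satisfies the same equation as $y$. Their difference solves in $\cD$ a homogeneous wave equation with a bounded potential, and it vanishes for $t<0$. By the energy inequality, it vanishes in $\cD$. We have proved that
\begin{equation}
\label{stability}
u_\delta-v=y\mbox{ in }\cD,\qquad\|y\|_{X^{1-s}}\le\Phi(\Lambda_\delta+\|v\|_\cU)\,\|\Xi_\delta-\Xi_{\delta'}\|_{\rm op},
\end{equation}
where $\Phi$ is a deterministic nondecreasing function. The exceptional null set does not depend on $v$.

{\em Step 2: uniqueness.} Fix a realization of the noise and a subsequence as in (\ref{subseq}). Let $u$ be any solution. We apply (\ref{stability}) with $\delta'=0$ and $v=\chi'u$. It shows that $u_\delta\to u$ in $L^2(\cD)$ along the subsequence, for every $R$. So there is only one solution.

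{\em Step 3: convergence.} Let $\varphi\in C_0^\infty(\bR^{1+d})$. Since $u_\delta=w$ for $t<0$, we may assume that ${\rm supp}\,\varphi\subset\cD$. We apply (\ref{stability}) with $\delta'>0$ and $v=\tilde u_{\delta'}$. By Proposition \ref{prop-apriori} and Corollary \ref{cor-op}, the family $\varphi(u_\delta-w)$ is Cauchy in probability in $X^{1-s}$ as $\delta\to0$. By Step 2 and the construction in Section \ref{sec-exist}, its limit is $\varphi(u-w)$, where $u$ is the unique solution. In particular $u$ is measurable, and it does not depend on $\rho$.

Finally, (\ref{local}) and (\ref{kernel}) give
$$\|\tilde u_\delta-\chi'w\|_{X^{1/2+\e}}\le C\|\Xi_\delta\|_{\rm op}\|\sigma(\tilde u_\delta)\|_{X^{1/2-\e}}\le C\Lambda_\delta^{2+1/\e}.$$
The right-hand side is bounded in every $L^p(\Omega)$, so the convergence holds in $L^p(\Omega;X^{1-s})$. Since $1-s>1/2$, this implies the stated convergence. The bound on $E\|\varphi u\|_\cU^p$ follows from part (a) and Fatou's lemma. $\Box$

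\section{The Role of the Condition $\alpha>d-2H$}
\label{sec-sharp}

For the Riesz kernel in dimension $d=1$, condition (\ref{cond}) always holds. For $d=2,3$ it is necessary in the linear case, in the sense of \cite{xchen25}. The next statement shows that the same divergence occurs for nonlinear $\sigma$. It concerns the expansion in the noise intensity, and we do not claim that it excludes every notion of solution.

\begin{proposition}
Let $d\in\{2,3\}$ and let $f$ be the Riesz kernel of order $0<\alpha\le d-2H$. Let $u_0=1$, $u_1=0$, and let $\sigma\in C_b^3$ satisfy $\sigma(1)\sigma'(1)\ne0$. Denote by $u_\delta^\vartheta$ the solution of the mollified equation with $\vartheta\sigma$ in place of $\sigma$. Then for all $t>0$ and $x\in\bR^d$,
$$\lim_{\delta\to0}\Big|E\Big[\frac{\partial^2u_\delta^\vartheta}{\partial\vartheta^2}(t,x)\Big|_{\vartheta=0}\Big]\Big|=\infty.$$
\end{proposition}

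\noindent{\bf Proof:} For $d\le3$, $G(r,\cdot)$ is a positive measure of mass $r$, supported in $\{|y|\le r\}$. Let $\eta=1_{\{t>0\}}\dot W_\delta$. Differentiating the integral equation, we find that the second derivative at $\vartheta=0$ is $2\sigma(1)\sigma'(1)\,G*(\eta\,(G*\eta))$. Its expectation is
$$2\sigma(1)\sigma'(1)\int_0^t(t-t')\int_0^{t'}\int_{\bR^d}\Gamma_\delta(r,y)G(r,dy)\,dr\,dt',$$
where $\Gamma_\delta\ge0$ is the covariance function of $\dot W_\delta$. For $r>0$ and $y\ne0$, $\Gamma_\delta(r,y)$ tends to $cr^{2H-2}|y|^{\alpha-d}$. By Fatou's lemma, the lower limit of the integral in $(r,y)$ is at least $c\int_0^{t'}r^{2H-1+\alpha-d}dr$. This is infinite when $\alpha\le d-2H$. $\Box$

\end{document}
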